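# Robust Signal Temporal Logic over Unbounded Time: Computable for Linear Systems, Undecidable under Switching

Claude

*Autonomous unpublished manuscript*

## Abstract

Model checkers for Signal Temporal Logic (STL) usually bound the time horizon, forbid singular timing intervals, or add noise to the dynamics. We show that linear systems need none of these concessions. For every linear time-invariant system whose states and inputs range over polytopes around the origin, the worst-case robustness of every STL formula over infinite trajectories is computable to any precision. No stability or controllability is assumed. The result holds for a first-order logic that also freezes signal values and alternates quantifiers over trajectories, and it extends to switched linear systems with controllable modes. We then show that it is sharp in three ways. Without controllability, switching makes even a plain invariant impossible to approximate. For pure integrators, the sign of the optimal robustness is undecidable. Without a bound on the inputs, its value cannot be approximated.

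## 1 Introduction

A model checker for finite-state systems always terminates, and its answer covers every execution over all time. Signal Temporal Logic (STL) [18] plays the role of LTL for continuous and hybrid systems. Its robust semantics [9, 10] assigns each signal a real number, so a natural analogue of this guarantee is an algorithm that computes the worst-case robustness up to a given tolerance.

However, the available procedures fall short of this guarantee. Yu, Lee, and Bae [27] recently gave a tableau that reduces robust STL model checking to reachability in hybrid automata. Their reduction requires a bounded horizon, non-singular intervals, and finitely variable signals, and the resulting reachability analysis need not terminate. This leaves a basic question: for which systems can robustness be computed without these restrictions?

Two approaches are known to give termination. The first keeps the horizon bounded [16], and so says nothing about recurrence or long-run safety. The second adds a small disturbance to the dynamics [11, 17]. Its answers concern the disturbed system, which over unbounded time can be very different. An undamped oscillator conserves its energy, whereas with arbitrarily little noise it can reach every energy level.

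This paper keeps the dynamics and the input bounds exact. We show that the set of infinite trajectories of a linear system can be approximated *uniformly in time*, and from both sides, by a finite automaton that reads one fixed infinite word. The automaton describes the part of the state where rounding errors can be corrected. The word describes the undamped oscillations that no input can influence, where errors would persist forever. The word is not periodic, but its patterns recur at a computable rate, and this suffices for decidability.

The contributions are as follows.

1. *Unbounded-time model checking.* For linear time-invariant systems, and for switched linear systems with controllable modes, the robustness of full STL is computable. So is the value of every sentence of a first-order logic with quantifiers over times and trajectories (Theorem 4.6).
2. *Undecidability under switching.* If modes may be uncontrollable, the robustness of an invariant cannot be approximated, although the system has no guards on its state and no resets (Theorem 5.1).
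3. *Undecidability of exact thresholds.* The tolerance cannot be removed, even for $\dot x=u$. Over arbitrary continuous signals, robust STL satisfiability cannot be approximated at all (Theorem 5.2).

The positive result is a computability theorem, and we give no useful complexity bound. It does not cover general hybrid automata, and Theorem 5.1 shows that no such result can.

## 2 Preliminaries: STL and Linear Systems

**Signal Temporal Logic.** A *signal* is a continuous function $\sigma:[0,\infty)\to\mathbb R^n$. STL formulas are built from atoms $f\ge0$, where $f$ is a rational polynomial, using $\neg$, $\wedge$, $\Diamond_I$ and $\mathbf U_I$. Here $I\subseteq[0,\infty)$ is a nonempty closed interval with rational endpoints. It may be singular or unbounded, and we omit $I=[0,\infty)$. The operators $\vee$ and $\Box_I$ are defined by duality. The *robustness* is given by

$$\rho(f\ge0,\sigma,t)=f(\sigma(t)),\qquad \rho(\neg\varphi,\sigma,t)=-\rho(\varphi,\sigma,t),$$

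$$\rho(\varphi\wedge\varphi',\sigma,t)=\min\big(\rho(\varphi,\sigma,t),\rho(\varphi',\sigma,t)\big),\qquad \rho(\Diamond_I\varphi,\sigma,t)=\sup_{t'\in t+I}\rho(\varphi,\sigma,t'),$$

$$\rho(\varphi\,\mathbf U_I\,\varphi',\sigma,t)=\sup_{t'\in t+I}\min\Big(\rho(\varphi',\sigma,t'),\inf_{t''\in[t,t']}\rho(\varphi,\sigma,t'')\Big).$$

**Linear systems.** A *linear system* consists of:

- a finite set of *modes* $q$, each with rational matrices $A_q$ and $B_q$;
- a rational polytope $U$ of inputs and a rational polytope $K$ of states, each containing the origin in its interior.

A *switching signal* is a piecewise constant choice of mode $q(t)$ whose switching times are at least one time unit apart. An *execution* is an absolutely continuous solution on $[0,\infty)$ of

$$\dot x=A_{q(t)}x+B_{q(t)}u(t)$$

for some switching signal and some measurable input $u(t)\in U$, such that $x(t)\in K$ for all $t$. This is a hybrid automaton with invariant $K$ and one clock for the dwell time. A system with one mode is *time-invariant*. A mode is *controllable* if the matrix $[B_q,A_qB_q,\dots,A_q^{n-1}B_q]$ has full row rank.

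So that formulas can refer to modes, let $\mu_q(t)$ be the time spent in mode $q$ during $[t-1,t]\cap[0,\infty)$. The signal $(x,\mu)$ is the *trajectory* of the execution, and $\mathcal T$ denotes the set of all trajectories. The set $\mathcal T$ is nonempty. Its members are bounded and $L$-Lipschitz, with a computable bound and a computable $L$. Initial conditions will be stated in the formula.

**Automata.** We use the theorems of Büchi and McNaughton [6, 19]. Every sentence of monadic second-order logic (MSO) over infinite words translates effectively into a deterministic finite automaton whose acceptance depends only on the set of states visited infinitely often.

## 3 Trajectory Formulas and Finite Models

### 3.1 Trajectory Formulas

The robust semantics of STL is a nest of suprema and minima. We allow any such nest, together with arithmetic and quantifiers over trajectories.

**Definition 3.1.** A *time term* $\tau$ has the form $c$ or $t+c$, where $t$ is a time variable and $c\ge0$ is rational. *Trajectory formulas* are given by

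$$\psi::=c\mid\sigma_i(\tau)\mid\psi+\psi\mid\psi\cdot\psi\mid\min(\psi,\psi)\mid\sup_{t\in\langle\tau,\tau'\rangle}\psi\mid\sup_{t\ge\tau}\psi\mid\sup_\sigma\psi .$$

Here $c$ is any rational, $\sigma$ ranges over $\mathcal T$, and $\langle\tau,\tau'\rangle$ is the closed segment between $\tau$ and $\tau'$. The quantified variable $t$ does not occur in $\tau$ or $\tau'$.

Negation, $\max$, $\inf$ and absolute value are definable. Every sentence has a real value.

**Example 3.2.** For an STL formula $\varphi$, the worst-case robustness $\inf_\sigma\rho(\varphi,\sigma,0)$ is a sentence. So is

$$\sup_\sigma\inf_{\sigma'}\max\Big(\sup_{t\ge0}|\sigma_1(t)-\sigma'_1(t)|,\ 1-|\sigma_2(0)-\sigma'_2(0)|\Big).$$

Its value is small when every trajectory has a twin that looks the same in coordinate 1 but starts far away in coordinate 2. This is an opacity property in the style of HyperSTL [22]. Comparisons between values at different times, as in STL\* [5], are also available.

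### 3.2 Finite Models

Finite automata alone cannot follow a linear system uniformly in time.

**Example 3.3.** Consider $\ddot x_1=-x_1$ and $\ddot x_2=-2x_2$. For every sampling step, at least one oscillator advances by an irrational fraction of a turn. Hence no ultimately periodic sequence stays close to the samples of a trajectory in which both amplitudes are large. But every nonempty $\omega$-regular language contains an ultimately periodic word.

We therefore let the automaton read an auxiliary word. An infinite word $\alpha$ is *regulated* if it is given by a program, together with a program for a function $r(n)\ge n$ with the following property: every factor of $\alpha$ of length at most $n$ occurs in every factor of length $r(n)$.

**Definition 3.4.** An *$\varepsilon$-model* of $\mathcal T$ consists of a rational step $0<h\le\varepsilon$, a regulated word $\alpha$, and a finite nondeterministic transducer that outputs one rational vector per input letter. Let $\mathcal W$ be the set of outputs of its infinite runs on $\alpha$, and put

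$$d(\sigma,w)=\sup_k\|\sigma(kh)-w_k\|_\infty .$$

We require that every $\sigma\in\mathcal T$ be within distance $\varepsilon$ of some $w\in\mathcal W$, and that every $w\in\mathcal W$ be within distance $\varepsilon$ of some $\sigma\in\mathcal T$.

The set $\mathcal T$ is *effectively approximable* if, given a rational $\varepsilon>0$ and an integer $N\ge1$, one can compute an $\varepsilon$-model in which $1/h$ is a multiple of $N$.

### 3.3 Evaluating Formulas on a Model

Suppose that all time constants of $\psi$ are multiples of $h$. Let $\hat\psi$ be the value of $\psi$ when times range over multiples of $h$, trajectory variables range over $\mathcal W$, and $\sigma_i(kh)$ is read as the $i$-th coordinate of $w_k$.

**Lemma 3.5.** For each sentence $\psi$ one can compute $C_\psi$ such that $|\psi-\hat\psi|\le C_\psi\varepsilon$ in every such $\varepsilon$-model with $\varepsilon\le1$.

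*Proof.* Call a continuous and a discrete assignment *matched* if corresponding times differ by at most $h$ and corresponding trajectories are within distance $\varepsilon$. We prove the bound for all formulas and all matched assignments, by induction.

For an atom the error is at most $Lh+\varepsilon\le(L+1)\varepsilon$. Every subformula has a computable bound that is independent of the model. Sums, products and minima therefore increase the error by at most a computable factor.

For a time quantifier, the endpoints of the continuous and discrete ranges differ by at most $h$, and the discrete endpoints lie on the grid. So every point of either range is within $h$ of a point of the other. For a trajectory quantifier, Definition 3.4 gives the same property with $\varepsilon$. In both cases every choice on one side can be matched on the other, so the suprema differ by no more than the error of the body. ∎

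The next lemma is the uniformly recurrent case of a theorem of Semënov [21, 24]. We include a proof because we need an algorithm that takes $\alpha$ as input.

**Lemma 3.6.** Given a regulated word $\alpha$ and an MSO sentence, it is decidable whether the sentence holds on $\alpha$.

*Proof.* Consider the run on $\alpha$ of a deterministic automaton with $s$ states, and a set $F$ of states. It suffices to decide whether $F$ is visited infinitely often. Put $\ell_0=0$, $\ell_{i+1}=r(\ell_i)+1$ and $\ell=\ell_s$.

*Claim.* If the run is in $F$ at a time $T\ge\ell$, then it is in $F$ at one of the times $T-\ell,\dots,T-1$.

Suppose not. For a word $u$, let $S(u)$ be the set of last states of those runs on $u$, from any state, that avoid $F$ throughout. Let $u_0$ be empty, so that $|S(u_0)|\le s-1$.

Given a factor $u_i$ of length at most $\ell_i$, with $i<s$, choose an occurrence of it between positions $T-\ell_{i+1}$ and $T-1$. Let $u_{i+1}=u_iv$ be the factor from the start of this occurrence to position $T$. The actual state at the end of the occurrence belongs to $S(u_i)$, and reading $v$ takes it into $F$. Hence $S(u_i)\ne\emptyset$ and $|S(u_{i+1})|<|S(u_i)|$. This cannot hold for all of $i=0,\dots,s-1$, which proves the claim.

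By the claim, $F$ is visited at all if and only if it is visited before time $\ell$. So reachability along $\alpha$ is decidable for every deterministic automaton. Also by the claim, $F$ is visited infinitely often if and only if no $\ell$ consecutive times avoid $F$. This is a reachability question for the product of the automaton with a counter bounded by $\ell$. ∎

**Theorem 3.7.** If $\mathcal T$ is effectively approximable, then the value of every sentence can be computed to any precision.

*Proof.* By Lemma 3.5 it suffices to compute $\hat\psi$ exactly in a sufficiently fine model. The transducer has finitely many output letters. So each subformula takes its discrete values in a computable finite set of rationals, and every supremum is attained.

Encode a word $w$ by set variables. The condition $w\in\mathcal W$ is MSO-definable over $\alpha$. By induction, so is the statement that a given subformula has a given value. Lemma 3.6 decides which value $\hat\psi$ has. ∎

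## 4 Constructing Finite Models for Linear Systems

Throughout this section the system either has one mode or has only controllable modes. We first separate the oscillations that no input can influence and encode them in a regulated word. We then show that all other rounding errors can be corrected, and finally build the transducer. We use standard linear systems theory [25].

### 4.1 Separating the Oscillations

**Lemma 4.1.** Suppose there is one mode $(A,B)$. One can compute an $A$-invariant subspace $W$ that contains the range of $B$ and all executions, and real algebraic coordinates $(y,z)$ on $W$, in which

$$\dot y=Fy+Gz+Hu,\qquad\dot z=\Omega z .$$

Here $\Omega$ is skew-symmetric, with $2\times2$ rotation blocks and zero blocks on its diagonal. Moreover, one can compute a matrix $\Gamma$ such that all eigenvalues of $F+H\Gamma$ have negative real part.

*Proof.* Let $V$ be the range of $[B,AB,\dots,A^{n-1}B]$. On $\mathbb R^n/V$ the dynamics is autonomous, with an induced matrix $\bar A$. Let $E_s$ be the stable subspace of $\bar A$. Let $E_0$ be the real subspace spanned by the real and imaginary parts of its eigenvectors for eigenvalues on the imaginary axis. By the Jordan form, a solution is bounded on $[0,\infty)$ exactly when it lies in $E_s\oplus E_0$.

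Let $W$ and $W_s$ be the preimages in $\mathbb R^n$ of $E_s\oplus E_0$ and $E_s$. Choose a basis of $W_s$ for the coordinates $y$. For the coordinates $z$, lift a basis of $E_0$ in which $\bar A$ has the stated form. All of this is effective over the real algebraic numbers.

The pair $(F,H)$ is controllable on $V$ and stable on $W_s/V$, so it is stabilizable. A suitable rational $\Gamma$ can be found by enumeration. ∎

With several controllable modes, we put $y=x$ and omit $z$. From now on $x=(y,z)$, norms are Euclidean in these coordinates, and $K$ stands for its intersection with $W$. It suffices to build models in these coordinates, since the outputs can be mapped back and rounded with a computable loss of precision.

### 4.2 Encoding the Oscillations

**Lemma 4.2.** Given rationals $h,g>0$, one can compute a regulated word $\alpha$ and a rational matrix $\Theta(a)$ for each letter $a$ such that $\|e^{\Omega kh}-\Theta(\alpha_k)\|\le g$ for all $k$.

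*Proof.* If $\Omega=0$, take a constant word. Otherwise, the frequencies of $\Omega$ are real algebraic numbers. Compute a basis $\nu_1,\dots,\nu_p$ of the $\mathbb Z$-module they generate, and put $\theta_j=\nu_jh/2\pi$.

Since $\pi$ is transcendental, $1,\theta_1,\dots,\theta_p$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, the points $k\theta$ are dense in $(\mathbb R/\mathbb Z)^p$. The matrix $e^{\Omega kh}$ is a computable Lipschitz function of the point $k\theta$.

For a large integer $M$, let

$$\alpha_k=\big(\lfloor M\{k\theta_j\}\rfloor\big)_{j\le p},$$

where braces denote the fractional part. This letter determines $e^{\Omega kh}$ to the required accuracy, which defines $\Theta$. The word is computable because $Mk\theta_j$ is never an integer for $k>0$.

It remains to compute $r(n)$. Cut the $j$-th circle into half-open arcs at the points $i/M-k\theta_j$, for $0\le i<M$ and $0\le k<n$. These points are distinct, so we can compute a positive lower bound $\beta$ on the lengths of the arcs. The factor of length $n$ at position $k$ depends only on the product of arcs that contains $k\theta$.

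Search for $m$ such that the first $m$ orbit points are $\beta/3$-dense. By translation, so are any $m$ consecutive orbit points. They therefore meet every product of arcs, and $r(n)=m+n$ works. ∎

### 4.3 Correcting Rounding Errors

Fix a step $h$ with $1/h$ an integer. A *$\delta$-reference* is a right-continuous function $\tilde x=(\tilde y,\tilde z)$, together with a $U$-valued input $\tilde u$ and a switching signal, such that:

- $\tilde x$ solves the system equation on each interval $[kh,(k+1)h)$;
- $\tilde z$ is continuous, and $\tilde y$ jumps by at most $\delta$ at each time $kh$;
- each $\tilde x(kh)$ is within $\delta$ of $K$.

We first remove the jumps, ignoring the constraints $U$ and $K$.

**Lemma 4.3.** Given $h$, one can compute $M$ such that for every $\delta$-reference there are functions $\xi$ and $v$, both bounded by $M\delta$, for which $\tilde x+\xi$ is continuous and solves the system equation with input $\tilde u+v$ and the same switching signal.

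*Proof.* The function $\xi$ has only $y$-components. It starts at $0$, and its jumps are opposite to those of $\tilde y$. Between jumps it must solve the system equation with input $v$.

With one mode, take $v=\Gamma\xi$. Then $\dot\xi=(F+H\Gamma)\xi$ between jumps. Each jump decays at a computable exponential rate, and summing a geometric series gives the bound.

With several modes, we arrange that $\xi(2j)=0$ for every integer $j$. Suppose this holds for $j$. With $v=0$, the jumps in $(2j,2j+2]$ would leave an error of at most $C\delta$ at time $2j+2$, where $C$ is computable.

Since switches are at least one unit apart, $[2j,2j+2]$ contains a unit interval on which the mode is constant. That mode is controllable, and the flow over the rest of the block is invertible with computable bounds. So an input supported on this unit interval cancels the error at time $2j+2$. The controllability Gramians bound this input, and hence $\xi$, by a computable multiple of $\delta$. ∎

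The corrected solution may leave $K$, and its input may leave $U$. Linearity repairs both defects at once: we shrink the whole solution slightly.

**Lemma 4.4.** Given $\varepsilon$ and $N$, one can compute a step $h\le\varepsilon$, with $1/h$ a multiple of $N$, and a number $\delta>0$ such that every $\delta$-reference stays within $\varepsilon/2$ of an execution with the same switching signal.

*Proof.* Let $K$ and $U$ contain the balls of radius $r_0$ around the origin, and let $K$ lie in the ball of radius $R$. Let $L_1$ bound the speed of solutions with inputs in $U$ at distance at most $2$ from $K$. Choose, in this order:

- $\lambda\in(0,1)$ with $\lambda(R+2)\le\varepsilon/4$;
- $h$ as required, with $L_1h\le\min(1,\lambda r_0/2)$;
- $M$ from Lemma 4.3;
- $\delta\le1$ with $(M+1)\delta\le\min(\lambda r_0/2,\varepsilon/4)$.

A $\delta$-reference stays within $\delta+L_1h$ of $K$. Hence $\tilde x+\xi$ stays within $\lambda r_0$ of $K$, and $\tilde u+v$ stays within $\lambda r_0$ of $U$.

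Put $x=(1-\lambda)(\tilde x+\xi)$. By linearity, $x$ solves the system equation with input $u=(1-\lambda)(\tilde u+v)$. By convexity,

$$x(t)\in(1-\lambda)K+\lambda K=K,\qquad u(t)\in(1-\lambda)U+\lambda U=U .$$

So $x$ is an execution. Finally, $\|x-\tilde x\|\le\lambda(R+2)+M\delta\le\varepsilon/2$. ∎

### 4.4 The Transducer

**Proposition 4.5.** The set $\mathcal T$ is effectively approximable.

*Proof.* Take $h$ and $\delta$ from Lemma 4.4. Let $g$ be a small rational that divides $h$, and take $\alpha$ and $\Theta$ from Lemma 4.2. Below, $O(g)$ denotes a bound $Cg$, where $C$ is computable from the system and $h$.

*Programs.* A *program* $\pi$ assigns to each of the $h/g$ subintervals of $[0,h]$ a mode and an input value from a fixed finite $g$-dense subset of $U$. Let $E_\pi(y,z)$ be the $y$-component reached by running $\pi$ from $(y,z)$. This is a computable affine map with a computable Lipschitz bound that is independent of $\pi$ and $g$.

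Given an execution $x$, round its switching times down to multiples of $g$. They remain at least one unit apart, and $\mu$ changes by $O(g)$. On each subinterval, replace the input by a net point within $g$ of its average. This gives programs $\pi_k$ with

$$\big\|y((k+1)h)-E_{\pi_k}(x(kh))\big\|=O(g).\tag{1}$$

Indeed, in the variation-of-constants formula a subinterval without a switch contributes an error $O(g^2)$, because the kernel is Lipschitz there. At most two subintervals of a step contain a switch, and each contributes $O(g)$.

*Construction.* Let $Y$ and $Z$ be finite $g$-dense sets of rational points in the $y$- and $z$-balls of radius $R$. A state is a triple $(y,z_0,\eta)$. Here $y\in Y$, $z_0\in Z$, and $\eta$ records the modes during the last time unit at resolution $g$, with blanks before time $0$. The states with blank $\eta$ are initial.

On the letter $a$, put $\zeta=\Theta(a)z_0$. The transducer outputs $(y,\zeta)$ together with the value of $\mu$ determined by $\eta$. It may move to $(y',z_0,\eta')$ if there is a program $\pi$ such that:

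1. $\eta$ followed by $\pi$ respects the dwell time, and $\eta'$ is its last time unit;
2. $\|y'-E_\pi(y,\zeta)\|\le C_1g$;
3. $(y,\zeta)$ is within $C_1g$ of $K$.

The constant $C_1$ is fixed in the next paragraph. Conditions 2 and 3 are tested numerically. We keep a transition when they hold, discard it when one of them fails by a factor greater than $2$, and accept either outcome in between.

*Every trajectory is close to an output.* Given an execution, choose $y_k\in Y$ within $g$ of $y(kh)$, and $z_0\in Z$ within $g$ of $z(0)$. The flow $e^{\Omega t}$ is an isometry. So $\Theta(\alpha_k)z_0$ is within $O(g)$ of $z(kh)$ for all $k$ simultaneously. Together with (1), this gives conditions 2 and 3 for a computable constant $C_1$. The resulting output is within $O(g)$ of the sampled trajectory.

*Every output is close to a trajectory.* Given an infinite run with points $y_k$ and programs $\pi_k$, put $\tilde z(t)=e^{\Omega t}z_0$. On the $k$-th step, run $\pi_k$ from $(y_k,\tilde z(kh))$. By conditions 1–3 this defines an $O(g)$-reference whose samples are within $O(g)$ of the output. For small $g$ it is a $\delta$-reference. Lemma 4.4 then gives an execution within $\varepsilon/2$ of it that has the same $\mu$.

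A sufficiently small computable $g$ makes both distances at most $\varepsilon$. ∎

### 4.5 Robust STL Model Checking

Proposition 4.5 and Theorem 3.7 together give the main result.

**Theorem 4.6.** There is an algorithm that takes

- a linear system that is time-invariant or has only controllable modes,
- a sentence $\psi$ of Definition 3.1, and
- a rational $\varepsilon>0$,

and returns a rational number within $\varepsilon$ of the value of $\psi$. In particular, for every STL formula $\varphi$, the numbers $\inf_{\sigma\in\mathcal T}\rho(\varphi,\sigma,0)$ and $\sup_{\sigma\in\mathcal T}\rho(\varphi,\sigma,0)$ are computable to any precision.

Initial conditions are handled with the same tolerance.

**Corollary 4.7.** Given such a system, an STL formula $\varphi$, rational inequalities $Px\le p$, a rational threshold $b$, and $\varepsilon>0$, one can compute a correct statement among the following two.

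1. Every trajectory with $Px(0)\le p$ has $\rho(\varphi,\sigma,0)>b$.
2. Some trajectory with $Px(0)\le p+\varepsilon$ has $\rho(\varphi,\sigma,0)<b+\varepsilon$.

*Proof.* Compute

$$v=\inf_\sigma\max\Big(\rho(\varphi,\sigma,0)-b,\ \max_i\,(Px(0)-p)_i\Big)$$

to within $\varepsilon/3$. If the result exceeds $\varepsilon/2$, then $v>0$ and statement 1 holds. Otherwise $v<\varepsilon$ and statement 2 holds. ∎

The trajectory in statement 2 obeys the given differential equation, the given input bounds, and the invariant $K$ exactly.

## 5 Limits of Robust Model Checking

### 5.1 Switching without Controllability

Robustness seems to rule out exact computation, since a formula with a positive margin cannot prescribe exact switching times. Over unbounded time, dissipation can prescribe them instead. In the system below every timing error loses energy, and a safe trajectory has only finitely much energy to lose.

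**Theorem 5.1.** No algorithm distinguishes the cases

$$\sup_{\sigma\in\mathcal T}\rho(\Box\,\varphi,\sigma,0)\ge\tfrac15\qquad\text{and}\qquad\sup_{\sigma\in\mathcal T}\rho(\Box\,\varphi,\sigma,0)\le0,$$

given a linear system with all $B_q=0$ and a Boolean combination $\varphi$ of linear inequalities.

*Proof.* A configuration of a Turing machine consists of a state and an arbitrary two-way infinite tape. It is *immortal* if the machine never halts from it. Hooper [15] proved that it is undecidable whether a given machine has an immortal configuration.

*The graph.* Let the tape symbols be $0,\dots,S-1$, with $S\ge2$. View the tape as two stacks, so that each move is a short sequence of pushes and pops of specified symbols. Represent each such sequence by a directed path between machine states, with fresh inner vertices and at least three edges. Each edge is labelled by a push, a pop, or nothing. The resulting graph has no loops, and at most one edge joins any two vertices.

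A walk is *consistent* if every pop that matches an earlier push pops the symbol that was pushed. The machine has an immortal configuration if and only if there is an infinite consistent walk: the unmatched pops determine the initial tape.

*The system.* The variables are $c_v$ for each vertex $v$, together with $y_0,y_1,y_2$. Let $K$ be the cube in which every variable lies in $[-S,S]$. Choose an integer $\kappa$ with $\beta=e^{\kappa\pi/2}>4S+1$. Each edge $e$ from $p$ to $q$ is a mode, with

$$\dot c_p=-c_q,\qquad\dot c_q=c_p,\qquad\dot c_v=-c_v\quad(v\ne p,q).$$

If $e$ pushes $d$ on stack $i$, then $\dot y_i=-\kappa(y_i-dy_0)$. If it pops $d$ from stack $i$, then $\dot y_i=\kappa(y_i-dy_0)$. All other $y$-variables are constant. Let

$$\varphi=\Big(\bigvee_v c_v\ge\tfrac12\Big)\wedge\Big(\bigwedge_v c_v\ge-\tfrac14\Big)\wedge\Big(y_0\ge\tfrac12\Big).$$

Write $Y=y_i/y_0$. Over a duration $\pi/2$, a push maps $Y$ to $d+(Y-d)/\beta$, and a pop applies the inverse map.

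*An immortal configuration gives robustness at least $1/5$.* Put $y_0=1$. Encode a stack $d_0d_1\cdots$ by $(1-1/\beta)\sum_jd_j\beta^{-j}$, and start with $c$ the unit vector of the current vertex. Follow the infinite walk, spending time $\pi/2$ on each edge.

The values $y_1,y_2$ remain in $[0,S-1]$, and $c$ moves along quarter circles from one unit vector to the next. Thus $\min_vc_v\ge0$ and $\max_vc_v\ge1/\sqrt2>7/10$ at all times.

*Nonnegative robustness gives an immortal configuration.* Suppose an execution satisfies $\varphi$ at all times. Let $u_e(t)$ be the indicator of the current mode. Then

$$\frac{d}{dt}\|c\|^2=-2\sum_eu_e\sum_{v\notin e}c_v^2 ,\tag{2}$$

so $\|c\|$ decreases to a limit $\varrho\ge1/2$.

Shift the execution by $1,2,3,\dots$ time units. Along a subsequence, the states converge locally uniformly by the Arzelà–Ascoli theorem, and the indicators converge weak-\*. The limit solves $\dot x=\sum_eu_eA_ex$, where now $u_e\ge0$ and $\sum_eu_e=1$. It stays in $K$, satisfies $\varphi$, and has $\|c\|=\varrho$ throughout. Equation (2) still holds for it. So for almost all $t$, a mode with $u_e(t)>0$ contains every vertex $v$ with $c_v(t)\ne0$.

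Let $O$ be the open set of times at which at least two coordinates of $c$ are nonzero. On each component of $O$, exactly one mode is active, and $c$ rotates at unit angular speed in the plane of that edge.

The set $O$ is dense. Otherwise $c$ would equal a fixed vector on one coordinate axis during some interval. But the modes incident to that vertex give linearly independent velocities, so $\dot c\ne0$ there.

Every component of $O$, except possibly the first, is therefore a full quarter turn of duration $\pi/2$, and successive components are adjacent. Since $c_v\ge-1/4$ and $\varrho\ge1/2$, no quarter turn ends on a negative half-axis or starts from one. Each one thus traverses its edge in the forward direction. From some time on, the limit follows an infinite walk with exact timing.

This walk is consistent. Otherwise, consider the first pop of a symbol $d'$ that matches a push of $d\ne d'$. The operations on that stack in between cancel each other. If $Y$ is the value before the push, the value after the pop is $Y+(\beta-1)(d-d')$. Both values have absolute value at most $2S$, which contradicts $\beta-1>4S$. ∎

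### 5.2 Exact Thresholds and Unbounded Inputs

The classical undecidability proof for singular intervals [1] copies isolated events from one time unit to the next. A robust formula cannot do this exactly on continuous signals, because it is blind near every threshold crossing. We store counters in winding numbers, which are unaffected by such errors.

**Theorem 5.2.** Let $\dot x=u$ and $K=[-1,1]^n$, and let $V=\sup_{\sigma\in\mathcal T}\rho(\varphi,\sigma,0)$, where $\varphi$ has linear atoms.

1. For $U=[-1,1]^n$, it is undecidable whether $V>0$.
2. If $\mathcal T$ is replaced by the set of all continuous $K$-valued signals, or of all Lipschitz ones, no algorithm distinguishes $V\le0$ from $V\ge1/6$.

*Proof.* We reduce from the halting problem for two-counter machines [20] that start and halt with empty counters.

*An arithmetic form.* Following Conway [7], give each non-halting state its own prime $p_q\ge5$, and give the halting state the number $1$. Encode a configuration as $p_q2^{a}3^{b}$, and let $m=6\prod_qp_q$.

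Define $\gamma:\mathbb Z\to\mathbb Z$ as follows. If no state prime divides $n$, then $\gamma(n)=n$. Otherwise $\gamma$ applies the instruction of the least state prime dividing $n$, using divisibility by $2$ and $3$ for the zero tests. Then $\gamma(n)=a_in$ for $n\equiv i\pmod m$, with positive rationals $a_i$, and $\gamma(1)=1$.

Let $n_0$ be the initial code. The machine halts if and only if the orbit of $n_0$ contains $1$. Since $1$ is a fixed point, this holds if and only if $n_0$ and $1$ are connected in the *undirected* graph of $\gamma$.

*A counter graph.* We use two integer counters and the following edges, for $0\le i<m$. Each edge may also be traversed backwards, with the opposite effect.

| Edge | Effect |
|---|---|
| $s\to o$ | $(n_0,0)$ |
| $o\to p_i$ | $(-i,\gamma(i))$ |
| loop at $p_i$ | $(-m,ma_i)$ |
| $p_i\to o'$, $\ o'\to r$, $\ r\to o$ | $(0,0)$ |
| loop at $r$ | $(1,-1)$ |
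| $o\to f$ | $(-1,0)$ |

Some vertices *test* a counter, which must then be zero whenever the vertex is visited. The vertex $o'$ tests counter 1, the vertex $o$ tests counter 2, and $s$ and $f$ test both.

A passage from $o$ to $o'$ through some $p_i$ changes $(n,0)$ to $(0,\gamma(n))$. A passage through $r$ exchanges $(0,n)$ and $(n,0)$. A walk that leaves $o$ or $o'$ and returns without visiting the other has no effect. So there is a legal walk from $s$ to $f$ exactly when the machine halts.

Multiply all effects by $8$. Subdivide every edge into at least three edges with effects in $\{-1,0,1\}^2$. The counter values modulo $8$ now depend only on the vertex $v$. Call them $\ell_1(v)$ and $\ell_2(v)$.

*The formula.* The signal consists of a scalar $c_v$ for each vertex and two planar components $z_1,z_2$. We measure angles in eighths of a turn. For $j\in\mathbb Z_8$, let $e_j\in\{-1,0,1\}^2$ be the nonzero vector at angle $j$. Define

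$$S^i_j=\big(\langle e_{j-1},z_i\rangle\ge0\big)\wedge\big(\langle e_{j+1},z_i\rangle\ge0\big),$$

$$D^i_l=\bigvee_j\big(S^i_j\wedge\Diamond_{[1,1]}S^i_{j+l}\big),\qquad Z^i=\bigvee_j\Box_{[0,1]}S^i_j .$$

The formula $S^i_j$ has positive robustness exactly when $z_i\ne0$ and its angle differs from $j$ by less than $1$. Let $P_v$ be the conjunction of:

- $c_v\ge0$, and $c_{v'}\le0$ for every $v'\ne v$ not adjacent to $v$;
- $D^1_{\ell_1(v)}$ and $D^2_{\ell_2(v)}$;
- $Z^i$ for each counter $i$ tested at $v$.

Finally, let

$$\varphi=P_s\wedge\Big(\big(\textstyle\bigvee_vP_v\big)\ \mathbf U\ P_f\Big).$$

*Positive robustness gives a legal walk.* Suppose a continuous signal has $\rho(\varphi,\sigma,0)>0$. Say that $P_v$ *holds* at $t$ if its robustness there is positive. This is an open condition on $t$. There is $T$ such that $P_s$ holds at $0$, $P_f$ holds at $T$, and some $P_v$ holds at each $t\in[0,T]$.

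The formulas $D^i_l$ and the tests at $s$ imply that $z_i\ne0$ on $[0,T+1]$. So $z_i$ has a continuous real-valued angle $\theta_i$ there. Put

$$\Delta_i(t)=\theta_i(t+1)-\theta_i(t).$$

If $P_v$ holds at $t\in[0,T]$, there are unique integers $n_i\equiv\ell_i(v)\pmod8$ with $|\Delta_i(t)-n_i|<2$. We say that $(v,n_1,n_2)$ is *present* at $t$. Presence is also an open condition on $t$.

If $v$ tests counter $i$, then $Z^i$ gives $|\Delta_i(t)|<2$. Since $n_i\equiv0\pmod 8$, this forces $n_i=0$. So present configurations are legal.

If two distinct configurations are present at the same time, their vertices are adjacent. Their counters differ by less than $4$, and the difference is congruent modulo $8$ to the effect of the edge. It therefore equals that effect. As $[0,T]$ is connected, $(s,0,0)$ and $(f,0,0)$ are joined by a legal walk.

*A legal walk gives robustness at least $1/6$.* Let $(v_k,n_{k,1},n_{k,2})$ be the walk, and repeat its last configuration forever. Put $\theta_i(0)=0$ and $\theta_i(k+1)=\theta_i(k)+n_{k,i}$. Put $c_v(k)=1$ if $v=v_k$, and $c_v(k)=-1/3$ otherwise. Interpolate linearly, and let $z_i$ be the unit vector at angle $\theta_i$. Then $\Delta_i$ is the linear interpolation of the values $n_{k,i}$.

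Let $|t-k|\le1/2$. We check the conjuncts of $P_{v_k}$ at time $t$.

- The atoms on $c$ have robustness at least $1/3$.
- The numbers $\theta_i(t)$ and $\theta_i(t+1)-n_{k,i}$ differ by at most $1/2$. So some integer $j$ is within $3/4$ of both, and it witnesses $D^i_{\ell_i(v_k)}$.
- If $v_k$ tests counter $i$, then $\theta_i$ is a constant integer on $[k,k+1]$ and has slope at most $1$ in absolute value on the neighbouring unit intervals. So it stays within $1/2$ of that integer on $[t,t+1]$, which witnesses $Z^i$.

An angle within $3/4$ of $j$ gives $S^i_j$ robustness at least $\cos(7\pi/16)>1/6$. Hence $\rho(\varphi,\sigma,0)\ge1/6$.

This signal is Lipschitz and $K$-valued, which proves part 2. All atoms are homogeneous linear. Multiplying the signal by a small positive constant therefore makes it $1$-Lipschitz and keeps its robustness positive, which proves part 1. ∎

## 6 Related Work

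**STL model checking.** The tableau of Yu, Lee, and Bae [27] applies to general hybrid automata over a bounded horizon and with non-singular intervals. Recent automata-based tools admit a limited use of singular intervals for timed words [13]. Kochdumper and Bak [16] give a fully automated procedure for linear time-invariant systems and bounded-time STL. Theorem 4.6 covers fewer systems than [27], but it guarantees termination and restricts neither the horizon nor the intervals. Lemma 3.5 follows the sampling arguments of Fainekos and Pappas [10].

Our logic is a quantitative relative of the first-order logic of signals [2], with trajectory quantifiers as in [22]. For timed automata under Boolean semantics, alternating such quantifiers makes model checking undecidable [14].

**Finite abstractions.** Incrementally stable systems have finite abstractions that are accurate for all time [23]. Using feedback to track an abstract run, as in Lemma 4.3, is an idea from symbolic control [26]. Fränzle [11] obtains terminating verification by adding noise. The closest earlier result is by Liu [17], who proves completeness of abstraction-based control for nonlinear systems, either up to a disturbance or under a local controllability assumption.

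For time-invariant linear systems, Theorem 4.6 needs neither stability, nor a disturbance, nor controllability. It also keeps the input bounds exact and permits quantifier alternation. Example 3.3 shows that finite abstractions alone cannot give uniformly accurate models in this generality.

**Almost periodic words.** Lemma 3.6 is due in substance to Semënov and to Muchnik, Semenov, and Ushakov [21, 24]. Codings of torus rotations have been used to verify single orbits of discrete-time linear systems [3]. Delvenne, Kůrka, and Blondel [8] relate minimality and shadowing to decidability in symbolic dynamics. Our models combine these two phenomena in order to describe all trajectories of a continuous-time system with inputs.

**Undecidability.** Henzinger and Raskin [12] show that robustness to small changes in timing does not restore decidability for timed and hybrid automata. Blondel et al. [4] apply Hooper's theorem to piecewise affine maps, and our stack encoding is of the same kind. To our knowledge, enforcing exact switching by dissipation and storing counters in winding numbers are new in this setting.

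## 7 Concluding Remarks

For linear time-invariant systems, robust STL model checking can be done to any precision over unbounded time, with singular intervals, and with no assumption on the variability of signals. The same holds under switching when every mode is controllable. Allowing uncontrollable modes, asking for an exact threshold, or dropping the input bound each leads to undecidability.

Several questions remain open. We do not know the complexity of computing STL robustness in the presence of uncontrollable oscillations, since the bound in Lemma 3.6 iterates the recurrence function. Lemma 4.4 also relies on a bounded invariant and on an origin in the interior of $U$. We do not know whether either assumption can be dropped for STL.

## References

1. R. Alur, T. Feder, T. A. Henzinger. The benefits of relaxing punctuality. *J. ACM* 43(1), 1996.
2. A. Bakhirkin, T. Ferrère, T. A. Henzinger, D. Ničković. The first-order logic of signals. *EMSOFT*, 2018.
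3. V. Berthé, T. Karimov, J. Nieuwveld, J. Ouaknine, M. Vahanwala, J. Worrell. The monadic theory of toric words. *Theor. Comput. Sci.*, 2025.
4. V. D. Blondel, O. Bournez, P. Koiran, C. H. Papadimitriou, J. N. Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. *Theor. Comput. Sci.* 255, 2001.
5. L. Brim, P. Dluhoš, D. Šafránek, T. Vejpustek. STL\*: Extending signal temporal logic with signal-value freezing operator. *Inf. Comput.* 236, 2014.
6. J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, 1962.
7. J. H. Conway. Unpredictable iterations. *Proc. Number Theory Conference*, Boulder, 1972.
8. J.-C. Delvenne, P. Kůrka, V. D. Blondel. Decidability and universality in symbolic dynamical systems. *Fundam. Inform.* 74, 2006.
9. A. Donzé, O. Maler. Robust satisfaction of temporal logic over real-valued signals. *FORMATS*, 2010.
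10. G. E. Fainekos, G. J. Pappas. Robustness of temporal logic specifications for continuous-time signals. *Theor. Comput. Sci.* 410, 2009.
11. M. Fränzle. Analysis of hybrid systems: An ounce of realism can save an infinity of states. *CSL*, 1999.
12. T. A. Henzinger, J.-F. Raskin. Robust undecidability of timed and hybrid systems. *HSCC*, 2000.
13. H.-M. Ho, S. N. Krishna, K. Madnani, R. Majumdar, P. Pandya. MightyPPL: Towards model checking MTL. arXiv:2609.19073, 2026.
14. H.-M. Ho, R. Zhou, T. M. Jones. Timed hyperproperties. *Inf. Comput.* 280, 2021.
15. P. K. Hooper. The undecidability of the Turing machine immortality problem. *J. Symb. Log.* 31(2), 1966.
16. N. Kochdumper, S. Bak. Fully automated verification of linear time-invariant systems against signal temporal logic specifications via reachability analysis. *Nonlinear Anal. Hybrid Syst.*, 2024.
17. J. Liu. Closing the gap between discrete abstractions and continuous control: Completeness via robustness and controllability. *FORMATS*, 2021.
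18. O. Maler, D. Ničković. Monitoring temporal properties of continuous signals. *FORMATS/FTRTFT*, 2004.
19. R. McNaughton. Testing and generating infinite sequences by a finite automaton. *Inf. Control* 9, 1966.
20. M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
21. An. Muchnik, A. Semenov, M. Ushakov. Almost periodic sequences. *Theor. Comput. Sci.* 304, 2003.
22. L. V. Nguyen, J. Kapinski, X. Jin, J. V. Deshmukh, T. T. Johnson. Hyperproperties of real-valued signals. *MEMOCODE*, 2017.
23. G. Pola, A. Girard, P. Tabuada. Approximately bisimilar symbolic models for nonlinear control systems. *Automatica* 44, 2008.
24. A. L. Semënov. Logical theories of one-place functions on the set of natural numbers. *Math. USSR Izv.* 22, 1984.
25. E. D. Sontag. *Mathematical Control Theory*, 2nd ed. Springer, 1998.
26. P. Tabuada. An approximate simulation approach to symbolic control. *IEEE Trans. Autom. Control* 53, 2008.
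27. G. Yu, J. Lee, K. Bae. Unfolding continuous time: Interval-based tableaux for signal temporal logic over finite signals. arXiv preprint, November 2026.
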